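\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fr}{fr}
\allowdisplaybreaks

\title{Symmetric Quantum Walks on Hamming Graphs\\
over Arbitrary Alphabets and Their Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

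\begin{abstract}
Griffiths and Mano gave a spectral representation of symmetric coined quantum
walks on the Hamming graph $H(d,n)$ for prime $n$, under two assumptions on the
spectrum. We give one for every $n\ge2$ and every symmetric step distribution.
We then find the scaling limit of the time-averaged distribution as
$d\to\infty$, for every $n$ and for general step distributions satisfying a
non-degeneracy condition. For $n\ge3$ this condition is also necessary. With
short steps, the limit is described by a planar random flight with step lengths
$\varphi(m)/n$, $m\mid n$, which gives an arcsine law exactly when $n$ is prime.
For odd $n$ there is also an atom at the origin, whose mass is the reciprocal of
the mean order of a step.
\end{abstract}

\section{Introduction}

A random walk on the Hamming graph $H(d,n)$ is a Markov chain on the words of
length $d$ over an alphabet of $n$ letters. It is called symmetric if the
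probability of a transition depends only on how many letters are changed. Such a
chain is diagonalised by the Krawtchouk polynomials \cite{Hor97}, and the
arithmetic of $n$ plays no part in its analysis.

Coined quantum walks on graphs go back to Aharonov et al.~\cite{AAKV01}, who
defined the limit distribution as a long-time average. The quantum analogue of
the simple random walk on the hypercube $H(d,2)$ was analysed in
\cite{MR02,MPAD08,HIKST18}. Griffiths and Mano \cite{GM26} attached a quantum
walk to every symmetric random walk on $H(d,n)$. Their shift operator is
addition modulo $n$, so the arithmetic of $n$ now matters. Their main result
\cite[Theorem~5.1]{GM26} is a spectral representation of the wave vector under
three hypotheses: $n$ is prime, the non-trivial eigenvalues of the random walk
lie strictly between $-1/(n-1)$ and $1$, and certain polynomials have distinct
zeros. They removed the last two hypotheses for $n=2$. For $n\ge3$ they computed
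the limit distributions of the independent walk with prime $n$ and of the simple
walk with $n=3$.

Such exact formulas are long sums, from which the shape of the distribution is
hard to read. Recently Ide, Konno and Mano \cite{IKM26} obtained the scaling
limit of the distance from the origin, as $d\to\infty$, for three walks on the
hypercube: the simple, the binomially weighted and the independent walk. For
$n\ge3$ we know of no scaling limit apart from that of the independent walk with
prime $n$ in \cite{GM26}.

This paper has two main results. Theorem~\ref{theo:spec} is a spectral
representation that needs none of the three hypotheses. Theorem~\ref{theo:limit}
gives the scaling limit of the frequencies of all letters, for every $n$ and for
step distributions that may depend on $d$. Apart from the mild standing
assumption~\eqref{A}, it needs only a condition~\eqref{N} which says that nearby
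eigenvalues of the random walk are rarely equal. For $n\ge3$ this condition is
also necessary. For instance, under the limit distribution of the simple quantum
walk, the distance from the origin divided by $d$ converges in law to
$\gamma\delta_0+(1-\gamma)\Lambda_n$. Here $\Lambda_n$ is the law of
\begin{equation}\label{pearson}
 1-\biggl|\sum_{m\mid n}\frac{\varphi(m)}{n}\ee^{\ii\Theta_m}\biggr|^2,
\end{equation}
where $\varphi$ is Euler's function and the $\Theta_m$ are independent uniform
angles, while $\gamma=0$ for even $n$ and
$\gamma=(n-1)/\bigl(\sum_{m\mid n}m\varphi(m)-1\bigr)$ for odd $n$.

As to the methods, each Fourier mode of the walk is a rank-one perturbation of a
diagonal unitary matrix. The spectral theory of such perturbations is classical
\cite{Cla72,Sim07}, and we prove the little that is needed. For shifts of order
three, a related spectral mapping theorem is due to Kubota, Saito and Yoshie
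\cite{KSY21}; the highly degenerate eigenvalue $1$ that causes our atom already
appears there. The main difficulty lies in the scaling limit. Because the time
average is taken first, it is sensitive to exact coincidences between
eigenvalues of different modes, and for composite $n$ these eigenvalues are
algebraic functions of several parameters. We control the coincidences by a
rigidity property of a resultant, combined with the convexity argument that
Erd\H{o}s \cite{Erd64} used to find grids in dense sets.

Section~\ref{sect:classic} describes the random walks and verifies
condition~\eqref{N} for several families. Section~\ref{sect:quantum} recalls the
quantum walks. Section~\ref{sect:pol} locates the zeros of the relevant
polynomials and shows that common zeros are rare. Section~\ref{sect:spectral}
proves the spectral representation. Section~\ref{sect:limit} proves the scaling
limit and works out examples, which include the three discrete-time limits of
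\cite{IKM26}.

\section{The random walks}\label{sect:classic}

Let $n,d\ge2$, $X=\Z_n^d$ and $\zeta=\ee^{2\pi\ii/n}$. For a word $x$ over $\Z_n$
of any length, $|x|$ is the number of its non-zero letters. The additive order
of a letter or a word is written $\ord$. Given probabilities $w_0,\dots,w_d$, a
step of the random walk is a random element $Y$ of $X$ with law
\[
 p(y)=\frac{w_{|y|}}{\kappa_{|y|}},\qquad \kappa_i=(n-1)^i\binom di .
\]
The Krawtchouk polynomial
$K_i(j)=\sum_l(-1)^l(n-1)^{i-l}\binom jl\binom{d-j}{i-l}$ has degree $i$ in $j$.
From $\sum_y\zeta^{\xi\cdot y}s^{|y|}=(1+(n-1)s)^{d-|\xi|}(1-s)^{|\xi|}$ we get
the eigenvalues of the random walk:
\begin{equation}\label{eigen}
 \EE\,\zeta^{\xi\cdot Y}=\rho_{|\xi|}\quad(\xi\in X),\qquad
 \rho_j=\sum_{i=0}^d\frac{w_i}{\kappa_i}K_i(j).
\end{equation}
We put $\rho_j=0$ for integers $j\notin\{0,\dots,d\}$.

For composite $n$ we need a finer invariant than $|\xi|$. The \emph{type} of a
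word $\xi$ is $\tau(\xi)=\bj=(j_m)_{m\mid n}$, where $j_m$ counts the letters of
order $m$. For $\xi\in X$ and $l\in\Z$,
\begin{equation}\label{type}
 |l\xi|=d-\sum_{m\mid\gcd(l,n)}j_m .
\end{equation}
Let $D$ be the set of divisors $g$ of $n$ with $1\le g<n$. By M\"obius
inversion, for words of a given length, $\tau(\xi)$ and $(|g\xi|)_{g\in D}$
determine each other. Define
\[
 \cK_{\bj}(x)=\sum_{\xi\in X:\ \tau(\xi)=\bj}\zeta^{-\xi\cdot x},\qquad
 \chi_m(v)=\sum_{e\in\Z_n:\ \ord e=m}\zeta^{-ev}.
\]
The $\chi_m$ are the Ramanujan sums (see \cite{FGK14}), with
$\chi_m(0)=\varphi(m)$. The generating function
\[
 \sum_{\bj}\cK_{\bj}(x)\prod_{m\mid n}s_m^{j_m}
 =\prod_{i=1}^d\sum_{m\mid n}\chi_m(x_i)s_m
\]
shows that the $\cK_{\bj}$ are multivariate Krawtchouk polynomials in the sense
of Griffiths (see \cite{DG14}). For prime $n$ they reduce to $K_{j_n}(|x|)$.

In all asymptotic statements $n$ is fixed, $d\to\infty$, and the weights $w_i$
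may depend on $d$. For $g\in D$ let $J_g$ be binomial with parameters $d$ and
$1-g/n$. This is the law of $|g\xi|$ for uniform $\xi\in X$. Its largest atom is
$O(d^{-1/2})$, so by unimodality
\begin{equation}\label{shift}
 d_{\rm TV}(J_g,J_g+h)=O(d^{-1/2})\qquad\text{for fixed }h\in\Z.
\end{equation}
Our non-degeneracy condition is
\begin{equation}\label{N}\tag{N}
 \PP(\rho_{J_g+h}=\rho_{J_g})\to0\qquad
 \text{for all $g\in D$ and all integers $h\ge1$}.
\end{equation}
By \eqref{shift}, it then holds for negative $h$ as well.

\begin{Proposition}\label{prop:N}
Condition \eqref{N} holds in each of the following cases:
\begin{itemize}\itemsep=0pt
\item[$(i)$] $\rho_1,\dots,\rho_d$ are distinct;
\item[$(ii)$] $w_0<1$ and $\max\{i: w_i>0\}=o(\sqrt d)$;
\item[$(iii)$] $n\ge3$ and $w_i=\delta_{i,k}$, where $k=k(d)\in\{1,\dots,d\}$ is
arbitrary.
\end{itemize}
\end{Proposition}

The proof uses a lemma that will be needed again in Section~\ref{sect:pol}.

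\begin{Lemma}\label{lemm:sparse}
Let $g\in D$ and $E=E_d\subset\Z$. If $\PP(J_g\in E,\ J_g+h\in E)\to0$ for every
$h\ge1$, then $\PP(J_g\in E)\to0$. In particular, \eqref{N} implies
$\max_r\PP(\rho_{J_g}=r)\to0$.
\end{Lemma}

\begin{proof}
Fix $N$. By \eqref{shift}, the events $\{J_g+i\in E\}$, $1\le i\le N$, have
probability $\PP(J_g\in E)+o(1)$, and their pairwise intersections have
probability $o(1)$. Hence $\limsup\PP(J_g\in E)\le1/N$ for every $N$. For the
last assertion, take for $E$ a most probable level set of $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
Fix $h\ge1$ and write $\Delta f(j)=f(j+h)-f(j)$. Case $(i)$ is clear. In case
$(ii)$, $\Delta\rho$ agrees on $\{0,\dots,d-h\}$ with a non-zero polynomial of
degree $o(\sqrt d)$, and each of its zeros has probability $O(d^{-1/2})$.

In case $(iii)$, the polynomial $u=K_k$ satisfies the difference equation
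\cite[Section~1.10]{KS98}
\begin{equation}\label{diffeq}
 (n-1)(d-j)u(j+1)+(n-2)j\,u(j)+j\,u(j-1)=\{(n-1)d-nk\}u(j).
\end{equation}
For a function $(1-n)^{-j}q(j)$, the left-hand side is $(1-n)^{-j}$ times
\[
 (j-d)q(j+1)+(n-2)j\,q(j)-(n-1)j\,q(j-1).
\]
This operator sends $j^e$ to $(ne-d)j^e$ plus terms of lower degree. It
therefore has a polynomial eigenfunction $q$ of degree $d-k$, with eigenvalue
$(n-1)d-nk$. So $v(j)=(1-n)^{-j}q(j)$ also solves \eqref{diffeq}, for all
integers $j$.

Fix $h'\ge1$. Solving \eqref{diffeq} forwards gives a $2\times2$ matrix $T(j)$
such that every solution $f$ satisfies
\[
 \begin{pmatrix}\Delta f(j)\\ \Delta f(j+h')\end{pmatrix}
 =T(j)\begin{pmatrix}f(j)\\ f(j+1)\end{pmatrix}
 \qquad\text{if $j\le d-h-h'$ or $j>d$}.
\]
Its entries are rational functions of $j$ whose degrees are bounded in terms of
$h$ and $h'$ only. Keep $d$ fixed for a moment. Since $k\ge1$ and $n\ge3$, both
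$\Delta u(j)$ and $(1-n)^j\Delta v(j)$ are non-zero polynomials. As $j\to\infty$,
\[
 \frac{\Delta u(j+h')}{\Delta u(j)}\to1,\qquad
 \frac{\Delta v(j+h')}{\Delta v(j)}\to(1-n)^{-h'}\ne1 .
\]
Thus $T(j)$ has rank two for large $j$, and the number of zeros of $\det T$ is
bounded independently of $d$ and $k$. For $0\le j<d$ the values $u(j)$ and
$u(j+1)$ are not both zero, since otherwise solving \eqref{diffeq} backwards
would give $\kappa_k=u(0)=0$. Hence $\Delta u(j)=\Delta u(j+h')=0$ for only
$O(1)$ integers $j\in[0,d]$. Apply Lemma~\ref{lemm:sparse} to
$E=\{j\in[0,d-h]:\Delta u(j)=0\}$.
\end{proof}

\section{The quantum walks}\label{sect:quantum}

We use the model of \cite{GM26}. The Hilbert space has the orthonormal basis
$|y,x\rangle$, with coin $y\in X$ and position $x\in X$. One step is
$U=S(C\otimes I)$, where
\[
 S|y,x\rangle=|y,x+y\rangle,\qquad
 C_{y,y'}=2\sqrt{p(y)p(y')}-\delta_{y,y'}
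\]
are the shift and the coin of Szegedy type \cite{Sze04}. The wave vector is
$\psi(t)=U^t\psi(0)$ with $\psi_{y,x}(0)=\delta_{x,0}\sqrt{p(y)}$. The limit
distribution is
\[
 \bar P(x)=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\sum_{y\in X}|\psi_{y,x}(t)|^2 .
\]
It is invariant under permutations of the $d$ coordinates, because $U$ and
$\psi(0)$ are.

The transform $\tilde\psi_{y,\xi}=\sum_x\zeta^{\xi\cdot x}\psi_{y,x}$ satisfies
$\tilde\psi_{y,\xi}(t+1)=\zeta^{\xi\cdot y}\sum_{y'}C_{y,y'}\tilde\psi_{y',\xi}(t)$.
Let $\Omega$ be the set of $n$-th roots of unity. For a probability measure $\nu$
on $\Omega$, define an operator on $L^2(\nu)$ by
\[
 (V_\nu f)(\omega)=\omega\Bigl(2\int f\,{\rm d}\nu-f(\omega)\Bigr).
\]
It is a reflection followed by multiplication by $\omega$, so it is unitary. Let
$\nu_\xi$ be the law of $\zeta^{\xi\cdot Y}$. Induction on $t$ gives
\begin{equation}\label{reduce}
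 \tilde\psi_{y,\xi}(t)=\sqrt{p(y)}\,\bigl(V_{\nu_\xi}^t1\bigr)(\zeta^{\xi\cdot y})
 \qquad\text{if }p(y)>0,
\end{equation}
and $\tilde\psi_{y,\xi}(t)=0$ if $p(y)=0$. By \eqref{eigen},
$\int\omega^{-l}\,{\rm d}\nu_\xi=\rho_{|l\xi|}$. Hence, by \eqref{type},
$\nu_\xi$ depends only on the type of $\xi$.

\section{Zeros of a family of self-reciprocal polynomials}\label{sect:pol}

For a probability measure $\nu$ on $\Omega$, put
\[
 G_\nu(z)=\int\frac{\omega+z}{\omega-z}\,{\rm d}\nu(\omega),\qquad
 \Pi_\nu(z)=z^n+2\sum_{l=1}^{n-1}z^l\int\omega^{-l}\,{\rm d}\nu+1,
\]
and let $Z_\nu$ be the set of zeros of $G_\nu$. When $\nu=\nu_\xi$ we use the
subscript $\xi$, or the type $\bj$ of $\xi$. Thus
\begin{equation}\label{pol}
 \Pi_{\bj}(z)=\Pi_\xi(z)=z^n+2\sum_{l=1}^{n-1}\rho_{|l\xi|}z^l+1 .
\end{equation}
For prime $n$ the middle coefficients are all equal, and this is the polynomial
of \cite[Lemma~4.1]{GM26}. The next lemma is the usual interlacing property of
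rank-one perturbations.

\begin{Lemma}\label{lemm:zeros}
We have $\Pi_\nu(z)=(1-z^n)G_\nu(z)$, and $\Pi_\nu(\omega)=2n\nu(\omega)$ for
$\omega\in\Omega$. The zeros of $G_\nu$ are simple. There is exactly one in each
open arc into which the support of $\nu$ divides the unit circle, and there are
no others. The set $Z_\nu$ consists of the zeros of $\Pi_\nu$ outside $\Omega$,
which are simple, and of the multiple zeros of $\Pi_\nu$, which are double and
lie in $\Omega$.
\end{Lemma}

\begin{proof}
For $|z|<1$ we have $G_\nu(z)=1+2\sum_{l\ge1}z^l\int\omega^{-l}\,{\rm d}\nu$, and
the integrals have period $n$ in $l$. This gives the first identity, and letting
$z\to\omega$ gives the second. On each arc the function
\[
 -\ii\,G_\nu(\ee^{\ii\theta})=\int\cot\frac{\theta-\arg\omega}{2}\,{\rm d}\nu(\omega)
\]
decreases from $+\infty$ to $-\infty$. The number of arcs equals the degree of
the rational function $G_\nu$, so we have found all its zeros and they are
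simple. The last assertion follows from the factorisation, since $\Pi_\nu$ does
not vanish on the support of $\nu$ and $G_\nu$ is regular off it.
\end{proof}

If $n$ is odd, pairing $l$ with $n-l$ in \eqref{pol} shows that $-1\in Z_\xi$ for
every $\xi$. The next proposition says that other common zeros are rare.

\begin{Proposition}\label{prop:common}
Assume \eqref{N}. Fix $k\ge1$ and words $\eta,\eta'\in\Z_n^k$ of different types.
Let $\sigma$ be uniform on $\Z_n^{d-k}$. Then the probability that
$\Pi_{(\eta,\sigma)}$ and $\Pi_{(\eta',\sigma)}$ have a common zero other than
$-1$ tends to $0$.
\end{Proposition}

We first treat the coefficients as free variables. Let $\epsilon(z)=1+z$ for odd
$n$ and $\epsilon(z)=1$ for even $n$. For $r\in\CC^D$ define the polynomials
\[
 F_0(z)=\frac{1+z^n}{\epsilon(z)},\qquad
 B_g(z)=\frac2{\epsilon(z)}\sum_{\substack{0<l<n\\ \gcd(l,n)=g}}z^l,\qquad
 F_r=F_0+\sum_{g\in D}r_gB_g .
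\]
Then $F_r$ is monic, and $\Pi_\xi=\epsilon F_r$ with $r_g=\rho_{|g\xi|}$. The
polynomials $F_0$ and $B_g$, $g\in D$, are linearly independent, because their
numerators involve disjoint sets of monomials. They also have no common zero.
Indeed, such a zero would satisfy $z^n=-1$ and $z+\dots+z^{n-1}=0$, hence
$z^{n-1}=1$ and $z=-1$, whereas $F_0(-1)\ne0$.

The resultant $R$ of $F_r$ and $F_{r'}$ is a polynomial of degree at most $2n$ in
$(r,r')$. We regard it as a function of the $|D|$ points $(r_g,r'_g)\in\CC^2$.

\begin{Lemma}\label{lemm:grid}
Let $N=4n^2+2n+1$. For each $g\in D$, let $S_g\subset\CC^2$ consist of $N$ points
with distinct first coordinates. If $R$ vanishes on $\prod_gS_g$, then every
$S_g$ contains a point whose two coordinates are equal.
\end{Lemma}

\begin{proof}
\emph{Step 1: from finite sets to curves.} The common zero set of a family of
polynomials of degree at most $2n$ on $\CC^2$ is either $\CC^2$, or the union of
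a (possibly empty) curve of degree at most $2n$ and at most $4n^2$ points. To see
this, remove the greatest common divisor and apply B\'ezout's theorem to two
coprime linear combinations of the quotients. The curve contains at most $2n$
vertical lines. So if the zero set contains $S_g$, then it contains an
irreducible curve $\Gamma_g$ that meets $S_g$ and is not a vertical line.

Apply this to the polynomials obtained from $R$ by fixing all points but the
$g$-th, in all possible ways within the product. We may then replace $S_g$ by
$\Gamma_g$, and $R$ still vanishes on the product. Doing so for each $g$ in turn,
we find that $R$ vanishes on $\prod_g\Gamma_g$. It remains to show that every
$\Gamma_g$ is the diagonal.

\emph{Step 2: a functional equation.} As $F_0$ has simple zeros, the discriminant
of $F_r$ is not identically zero. Hence there is a polydisc in $\CC^D$ on which
the zeros $z_i(r)$ of $F_r$ are distinct and holomorphic, and over which each
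$\Gamma_g$ contains the graph of a holomorphic function $r'_g=r_g+\phi_g(r_g)$.
On these graphs $R=\prod_iF_{r'}(z_i(r))$ vanishes, so one factor vanishes
identically. Writing $z(r)$ for the corresponding zero, we have
\begin{equation}\label{funeq}
 F_0(z(r))+\sum_gr_gB_g(z(r))=0,\qquad \sum_g\phi_g(r_g)B_g(z(r))=0 .
\end{equation}
The function $z(r)$ is not constant, since a constant value would be a common
zero of $F_0$ and the $B_g$. After shrinking the polydisc, we may thus assume
$B_g(z(r))\ne0$ for all $g$.

\emph{Step 3: solving it.} If $|D|=1$, then \eqref{funeq} gives $\phi_1=0$.
Otherwise take $g\ne g'$ and a point $r$ of the polydisc, and put $z=z(r)$. Add
$t/B_g(z)$ to $r_g$ and subtract $t/B_{g'}(z)$ from $r_{g'}$. The number $z$
remains a zero of the polynomial, so the function $z(\cdot)$ is constant along
this line for small $t$. Differentiating the second equation of \eqref{funeq} at
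$t=0$ gives $\phi_g'(r_g)=\phi_{g'}'(r_{g'})$. Since $r_g$ and $r_{g'}$ vary
independently, $\phi_g(r_g)=\theta r_g+\theta_g$ for constants $\theta$ and
$\theta_g$. Now \eqref{funeq} shows that $\sum_g\theta_gB_g-\theta F_0$ vanishes
at infinitely many points. By linear independence, all the constants are zero.
So each irreducible curve $\Gamma_g$ contains an open piece of the diagonal, and
is the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
Put $h_g=|g\eta'|-|g\eta|$. Since the types differ, $h_{g_0}\ne0$ for some
$g_0\in D$. Let $\mathcal E$ be the set of $(i_g)\in\Z^D$ such that $R$ vanishes
at the points $(\rho_{i_g},\rho_{i_g+h_g})$, $g\in D$. Conditioning on the first
$k$ letters multiplies a probability by at most $n^k$. It therefore suffices to
prove
\begin{equation}\label{goal}
 \PP\bigl((|g\xi|)_{g\in D}\in\mathcal E\bigr)\to0
 \qquad\text{for uniform }\xi\in X .
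\end{equation}

First let the $J_g$ be independent, and put $p_d=\PP((J_g)_g\in\mathcal E)$. Take
$N$ independent copies of each $J_g$, and form the grid of $N^{|D|}$ points that
they span. Jensen's inequality, applied to one coordinate at a time, shows that
the whole grid lies in $\mathcal E$ with probability at least $p_d^{N^{|D|}}$. On
this event, Lemma~\ref{lemm:grid} leaves two possibilities. Either two copies of
some $J_g$ give the same value of $\rho$, or some copy $J$ of $J_{g_0}$ satisfies
$\rho_{J+h_{g_0}}=\rho_J$. Both have probability $o(1)$, by
Lemma~\ref{lemm:sparse} and \eqref{N}. Thus $p_d\to0$.

The variables $|g\xi|$ are dependent, but together they are an injective function
of the multinomial vector $\tau(\xi)$, which has $|D|+1$ cells of fixed positive
probability. So the atoms of their joint law are $O(d^{-|D|/2})$. On the box
$|i_g-d(1-g/n)|\le K\sqrt d$, $g\in D$, the atoms of the independent vector
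$(J_g)$ are at least a positive constant times $d^{-|D|/2}$ for large $d$, by the
de Moivre--Laplace theorem. With Chebyshev's inequality outside the box, the
probability in \eqref{goal} is at most $C_Kp_d+|D|/K^2$, where $C_K$ does not
depend on $d$. Let $d\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Spectral representation for every alphabet}\label{sect:spectral}

Our first main result expresses the wave vector through the zeros of the
polynomials \eqref{pol}. By Lemma~\ref{lemm:zeros}, the set $Z_{\bj}$ is obtained
from the zeros of $\Pi_{\bj}$ by discarding the simple zeros that are $n$-th
roots of unity.

\begin{Theorem}[spectral representation]\label{theo:spec}
For all $n,d\ge2$, all weights $w_0,\dots,w_d$ and all $t\ge0$,
\begin{equation}\label{spec}
 \psi_{y,x}(t)=\frac1{n^d}\sqrt{\frac{w_{|y|}}{\kappa_{|y|}}}
 \sum_{\bj}\sum_{z\in Z_{\bj}}(-z)^t\sum_{l=0}^{n-1}b_{\bj,l}(z)\,\cK_{\bj}(x+ly),
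\end{equation}
where $\bj$ runs over the types of words of length $d$, and
\[
 b_{\bj,l}(z)=
 \begin{cases}
 -z^{l-1}/\Pi_{\bj}'(z)&\text{if }z^n\ne1,\\[2pt]
 -2l\,z^{l-2}/\Pi_{\bj}''(z)&\text{if }z^n=1 .
 \end{cases}
\]
\end{Theorem}

\begin{Corollary}\label{coro:exact}
For all $n,d\ge2$ and all weights,
\[
 \bar P(x)=\frac1{n^{2d}}\sum_{y\in X}p(y)\sum_{z\in\bigcup_{\bj}Z_{\bj}}
 \Biggl|\sum_{\bj:\ z\in Z_{\bj}}\sum_{l=0}^{n-1}b_{\bj,l}(z)\,\cK_{\bj}(x+ly)\Biggr|^2 .
\]
\end{Corollary}

Both statements come from the diagonalisation of $V_\nu$.

\begin{Proposition}\label{prop:diag}
Let $\nu$ be a probability measure on $\Omega$. For $z\in Z_\nu$ put
$f_z(\omega)=2\omega/(\omega-z)$ and $c_\nu(z)=\|f_z\|_{L^2(\nu)}^{-2}$. Then
\[
 V_\nu^t1=\sum_{z\in Z_\nu}(-z)^tc_\nu(z)f_z,\qquad
 c_\nu(z)=-\frac1{2zG_\nu'(z)},\qquad \sum_{z\in Z_\nu}c_\nu(z)=1 .
\]
\end{Proposition}

\begin{proof}
We have $\int f_z\,{\rm d}\nu=1+G_\nu(z)=1$, so
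$V_\nu f_z=\omega(2-f_z)=-zf_z$. By Lemma~\ref{lemm:zeros}, this gives
$\dim L^2(\nu)$ distinct eigenvalues of a unitary operator. Hence the $f_z$ form
an orthogonal basis, and $1=\sum_zc_\nu(z)f_z$. Applying $V_\nu^t$ gives the
first formula, and integrating gives the third. On the unit circle
$(\omega-z)^2=-\omega z|\omega-z|^2$, so that
\[
 -2zG'_\nu(z)=-\int\frac{4\omega z}{(\omega-z)^2}\,{\rm d}\nu
 =\int\frac{4}{|\omega-z|^2}\,{\rm d}\nu=\|f_z\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:spec} and Corollary~\ref{coro:exact}]
We may assume $p(y)>0$. Fourier inversion of \eqref{reduce} gives
\begin{equation}\label{modes}
 \psi_{y,x}(t)=\frac{\sqrt{p(y)}}{n^d}\sum_{\xi\in X}\zeta^{-\xi\cdot x}
 \sum_{z\in Z_\xi}(-z)^tc_\xi(z)f_z(\zeta^{\xi\cdot y}).
\end{equation}
Let $\xi$ have type $\bj$, let $z\in Z_\xi$, and let $\omega=\zeta^{\xi\cdot y}$.
Then $\omega\neq z$, because $\omega$ is in the support of $\nu_\xi$. If
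$z^n\ne1$, then
\begin{equation}\label{fz}
 f_z(\omega)=\frac2{1-z^n}\sum_{l=0}^{n-1}z^l\omega^{-l},\qquad
 \Pi_\xi'(z)=(1-z^n)G_\xi'(z).
\end{equation}
If $z^n=1$, we use $\sum_{l=0}^{n-1}lu^l=n/(u-1)$ for
$u=z/\omega\in\Omega\setminus\{1\}$, and find
\[
 f_z(\omega)=-\frac2n\sum_{l=0}^{n-1}l\,z^l\omega^{-l},\qquad
 \Pi_\xi''(z)=-\frac{2n}{z}G'_\xi(z).
\]
In both cases $c_\xi(z)f_z(\omega)=\sum_lb_{\bj,l}(z)\omega^{-l}$. Insert this in
\eqref{modes} and sum over the words of each type to obtain \eqref{spec}. The
corollary follows because the time average of $(z\overline{z'})^t$ is
$\delta_{z,z'}$ when $|z|=|z'|=1$.
\end{proof}

\begin{Remark}
Let $n$ be prime and $j=|\xi|$. Then $\Pi_\xi(1)=2+2(n-1)\rho_j$, and
$\Pi_\xi(\omega)=2-2\rho_j$ at the other points of $\Omega$. So the hypothesis
$-1/(n-1)<\rho_j<1$ of \cite[Theorem~5.1]{GM26} says that $\nu_\xi$ has full
support. Under it the zeros are automatically distinct, and the terms in
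$(-\zeta^{-k})^t$ in that theorem have coefficient zero. The remaining terms
agree with \eqref{spec} up to the substitution $y\mapsto-y$, which does not
affect the law of the position. For $n=2$, $|\rho_j|<1$ and $\mu=-z$, our
coefficients are $1/\{2(1-\rho_j\mu)\}$ and $-\mu/\{2(1-\rho_j\mu)\}$, as in
\cite[Corollary~5.2]{GM26}.
\end{Remark}

\section{Limit distributions in high dimension}\label{sect:limit}

\subsection{The scaling limit}

Our standing assumption is that, as $d\to\infty$,
\begin{equation}\label{A}\tag{A}
 \begin{gathered}
 \PP(\ord Y=m)\to\pi_m\quad(m\mid n),\qquad |Y|/d\to\alpha\ \text{ in law},\\
 \pi_1<1,\qquad\text{and}\qquad w_d\to0\ \text{ if }n=2 .
 \end{gathered}
\end{equation}
Here $\alpha$ is a random variable in $[0,1]$. The first line can always be
arranged by passing to a subsequence. The second excludes walks that almost never
move and, on the hypercube, walks that jump to the antipode with non-vanishing
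probability.

The non-zero letters of $Y$ are independent and uniform, and a word containing
the letter $1$ has order $n$. Hence
$\PP(\ord Y\ne n\mid|Y|=i)\le\{(n-2)/(n-1)\}^i$ for $i\ge1$. It follows that
\begin{equation}\label{pin}
 \pi_n\ge\frac{1-\pi_1}{n-1}>0,\qquad \pi_n\ge\PP(\alpha>0).
\end{equation}
Let $\nu_*$ be the mixture, with weights $\pi_m$, of the uniform distributions on
the $m$-th roots of unity. It has full support by \eqref{pin}. Write $G_*$, $Z_*$
and $c_*$ for the associated objects. By Proposition~\ref{prop:diag},
\begin{equation}\label{star}
 G_*(z)=\sum_{m\mid n}\pi_m\frac{1+z^m}{1-z^m},\qquad
 \frac1{c_*(z)}=\sum_{m\mid n}\frac{4m\pi_m}{|1-z^m|^2}\quad(z\in Z_*).
\end{equation}
The set $Z_*$ has one point in each of the $n$ open arcs between consecutive
points of $\Omega$. It contains $-1$ exactly when $n$ is odd. Put
$\lambda(z)=4nc_*(z)/|1-z^n|^2$. Then $\lambda(z)\PP(\alpha>0)\le1$ by
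\eqref{pin} and \eqref{star}.

We now define a random probability vector $Q$ on $\Z_n$. Draw $z\in Z_*$ with
probability $c_*(z)$. Given $z$, draw independently
\begin{itemize}\itemsep=0pt
\item $L$, uniform on $\Z_n$;
\item $a\in[0,1]$, whose law is $\lambda(z)\PP(\alpha\in\cdot)$ on $(0,1]$, with
the remaining mass at $0$;
\item angles $\Theta_m$, $m\mid n$, which are independent and uniform if
$z\ne-1$, and are all $0$ if $z=-1$.
\end{itemize}
For $v\in\Z_n$ set
\begin{equation}\label{Q}
 q(v)=\biggl|\frac1n\sum_{m\mid n}\chi_m(v)\ee^{\ii\Theta_m}\biggr|^2,\qquad
 Q(v)=(1-a)q(v)+\frac a{n-1}\sum_{v'\in\Z_n\setminus\{0\}}q(v+Lv').
\end{equation}
Both are probability vectors, by Parseval's identity. Finally, let $\fr_v(x)$ be
the fraction of the letters of $x$ that equal $v$.

\begin{Theorem}[scaling limit]\label{theo:limit}
Let $n\ge2$, assume \eqref{A}, and let $x$ have the law $\bar P$.
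\begin{itemize}\itemsep=0pt
\item[$(i)$] If \eqref{N} holds, then $(\fr_v(x))_{v\in\Z_n}$ converges in law to
$Q$. In particular, $|x|/d$ converges in law to $1-Q(0)$.
\item[$(ii)$] Conversely, if $n\ge3$ and $|x|/d$ converges in law to $1-Q(0)$,
then \eqref{N} holds.
\end{itemize}
\end{Theorem}

The proof computes the law of finitely many letters of $x$. We begin with the
asymptotics of the eigenvalues of the random walk. Put $\beta(a)=1-na/(n-1)$, and
use the convention $0^0=1$.

\begin{Lemma}\label{lemm:rho}
Assume \eqref{A}. Fix $h,k\ge0$, and let $\sigma$ be uniform on $\Z_n^{d-k}$. Then
$\rho_h\to\EE\,\beta(\alpha)^h$. For $l\not\equiv0\pmod n$, we have
$\rho_{|l\sigma|+h}\to\int\omega^{-l}\,{\rm d}\nu_*$ in probability.
\end{Lemma}

\begin{proof}
Given $|Y|=i$, the law of $(Y_1,\dots,Y_h)$ is within $O(1/d)$ in total variation
of the law of $h$ independent letters, each equal to $0$ with probability $1-i/d$
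and otherwise uniform on the non-zero letters. So
$\rho_h=\EE\,\zeta^{Y_1+\dots+Y_h}=\EE\,\beta(|Y|/d)^h+O(1/d)$, which proves the
first claim.

For uniform $\xi\in X$, the variable
$\rho_{|l\xi|}=\sum_x\PP(lY=x)\zeta^{\xi\cdot x}$ has mean $\PP(lY=0)$. This tends
to $\sum_{m\mid\gcd(l,n)}\pi_m=\int\omega^{-l}\,{\rm d}\nu_*$. Its variance is
\[
 \sum_{x\ne0}\PP(lY=x)^2\le\max_{x\ne0}\PP(lY=x).
\]
A non-constant word $x$ has at least $d$ distinct rearrangements, all equally
likely, so $\PP(lY=x)\le1/d$. For a constant word $x\ne0$ the probability is at
most $w_d\{\gcd(l,n)/(n-1)\}^d$. This is at most $(2/3)^d$ if $n\ge3$, and equals
$w_d$ if $n=2$. Hence the variance tends to $0$. Finally, $|l\xi|$ has the law of
$|l\sigma|$ plus an independent bounded variable. By \eqref{shift}, its total
variation distance from $|l\sigma|+h$ tends to $0$.
\end{proof}

Fix $k$ and $\eta,\eta'\in\Z_n^k$. Let $\xi=(\eta,\sigma)$ and
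$\xi'=(\eta',\sigma)$, with $\sigma$ uniform on $\Z_n^{d-k}$. For $z\in Z_*$, let
$\varepsilon_d(z;\eta,\eta')$ be the probability that $Z_\xi$ and $Z_{\xi'}$ have
a common point in the open arc, between consecutive points of $\Omega$, that
contains $z$. Define also
\[
 \varepsilon_*(z;\eta,\eta')
 =\EE\bigl[\ee^{\ii(\tau(\eta)-\tau(\eta'))\cdot\Theta}\bigm|z\bigr],\qquad
 M_z(\eta-\eta')=\EE\bigl[\beta(a)^{|L(\eta-\eta')|}\bigm|z\bigr].
\]
Thus $\varepsilon_*=1$ if $z=-1$ or $\tau(\eta)=\tau(\eta')$, and
$\varepsilon_*=0$ otherwise.

\begin{Proposition}\label{prop:marg}
Assume \eqref{A}. For fixed $u\in\Z_n^k$,
\begin{align}
 \bar P\bigl((x_1,\dots,x_k)=u\bigr)
 &=\sum_{z\in Z_*}\frac{c_*(z)}{n^{2k}}\sum_{\eta,\eta'}
 \zeta^{-(\eta-\eta')\cdot u}M_z(\eta-\eta')\,\varepsilon_d(z;\eta,\eta')+o(1),
 \label{marg}\\
 \EE\prod_{i=1}^kQ(u_i)
 &=\sum_{z\in Z_*}\frac{c_*(z)}{n^{2k}}\sum_{\eta,\eta'}
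 \zeta^{-(\eta-\eta')\cdot u}M_z(\eta-\eta')\,\varepsilon_*(z;\eta,\eta').
 \label{margQ}
\end{align}
\end{Proposition}

\begin{proof}
Take the squared modulus of \eqref{modes}, average over time, and sum over $y$
and over $x_{k+1},\dots,x_d$. The last summation forces the two Fourier variables
to agree in their last $d-k$ letters. We obtain the exact formula
\[
 \bar P\bigl((x_1,\dots,x_k)=u\bigr)
 =\frac1{n^{2k}}\sum_{\eta,\eta'}\zeta^{-(\eta-\eta')\cdot u}\,
 \EE_\sigma I_{\eta,\eta'}(\sigma),
\]
where
\[
 I_{\eta,\eta'}(\sigma)=\sum_{z'\in Z_\xi\cap Z_{\xi'}}c_\xi(z')c_{\xi'}(z')\,
 \EE_Y\Bigl[f_{z'}(\zeta^{\xi\cdot Y})\overline{f_{z'}(\zeta^{\xi'\cdot Y})}\Bigr].
\]
By the Cauchy--Schwarz inequality,
$|I_{\eta,\eta'}|\le\sum_{z'}\sqrt{c_\xi(z')c_{\xi'}(z')}\le1$.

By Lemma~\ref{lemm:rho}, $\nu_\xi$ and $\nu_{\xi'}$ tend to $\nu_*$ in
probability. With probability tending to one they have full support, and then
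$Z_\xi$ and $Z_{\xi'}$ each have one point in every arc. Simple zeros depend
continuously on the coefficients. So the points in the arc of $z\in Z_*$ tend to
$z$, and their weights tend to $c_*(z)$, in probability. By \eqref{fz} and
\eqref{eigen}, the expectation over $Y$ equals
\[
 \frac4{|1-z'^n|^2}\sum_{l,l'=0}^{n-1}z'^{\,l-l'}
 \rho_{|l\eta-l'\eta'|+|(l-l')\sigma|}.
\]
Let $z'\to z$ and apply Lemma~\ref{lemm:rho}. The terms with $l\ne l'$ converge to
the corresponding terms in the expansion of
$\|f_z\|^2_{L^2(\nu_*)}=1/c_*(z)$. The terms with $l=l'$ do not involve $\sigma$.
The limit is therefore
\[
 \frac1{c_*(z)}+\frac4{|1-z^n|^2}\sum_{l=0}^{n-1}
 \Bigl(\EE\,\beta(\alpha)^{|l(\eta-\eta')|}-1\Bigr)
 =\frac{M_z(\eta-\eta')}{c_*(z)} .
\]
The equality holds because $\beta(0)=1$ gives
$\EE[\beta(a)^h\mid z]-1=\lambda(z)\bigl(\EE\,\beta(\alpha)^h-1\bigr)$. Thus, up to
an error tending to $0$ in probability, $I_{\eta,\eta'}(\sigma)$ is the sum of
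$c_*(z)M_z(\eta-\eta')$ over those $z\in Z_*$ whose arc contains a common point.
Bounded convergence gives \eqref{marg}.

For \eqref{margQ}, expand the square in \eqref{Q}. The average of
$\zeta^{-(e-e')Lv'}$ over $v'\ne0$ is $1$ if $L(e-e')=0$ in $\Z_n$, and
$-1/(n-1)$ otherwise. Hence
\[
 Q(v)=\frac1{n^2}\sum_{e,e'\in\Z_n}\zeta^{-(e-e')v}\,
 \ee^{\ii(\Theta_{\ord e}-\Theta_{\ord e'})}\beta(a)^{|L(e-e')|},
\]
where a letter is regarded as a word of length one. Multiply over
$v=u_1,\dots,u_k$, and use the independence of $\Theta$ and $(a,L)$ given $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Since $\bar P$ is invariant under permutations,
\begin{equation}\label{moments}
 \EE\prod_{i=1}^k\fr_{u_i}(x)=\bar P\bigl((x_1,\dots,x_k)=u\bigr)+O(1/d).
\end{equation}
If $z=-1$, then $n$ is odd and $\varepsilon_d=1$. If $\tau(\eta)=\tau(\eta')$,
then $Z_\xi=Z_{\xi'}$ and $\varepsilon_d\to1$. So $\varepsilon_d\to\varepsilon_*$
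in these cases, whether or not \eqref{N} holds.

$(i)$ In the remaining cases the arc of $z$ does not contain $-1$, and
Proposition~\ref{prop:common} gives $\varepsilon_d\to0=\varepsilon_*$. By
Proposition~\ref{prop:marg} and \eqref{moments}, all mixed moments of the bounded
vector $(\fr_v(x))_v$ converge to those of $Q$.

$(ii)$ Take $u=0$. The hypothesis, \eqref{moments} and
Proposition~\ref{prop:marg} give, for every $k$,
\begin{equation}\label{excess}
 \sum_{z\in Z_*\setminus\{-1\}}c_*(z)\sum_{\tau(\eta)\ne\tau(\eta')}
 M_z(\eta-\eta')\,\varepsilon_d(z;\eta,\eta')\to0 .
\end{equation}
Now $nM_z(\eta-\eta')=\sum_{l=0}^{n-1}\EE[\beta(a)^{|l(\eta-\eta')|}\mid z]$, and
$-1/(n-1)\le\beta(a)\le1$. The term $l=0$ equals $1$ and each other term is at
least $-1/(n-1)$, so $M_z\ge0$. If $|\eta-\eta'|\ge2$, the term $l=1$ is at least
$-1/(n-1)^2$, and so $M_z(\eta-\eta')>0$ because $n\ge3$. Hence \eqref{excess}
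forces $\varepsilon_d(z;\eta,\eta')\to0$ whenever $z\ne-1$, the types differ, and
$|\eta-\eta'|\ge2$.

Fix $g_0\in D$ and $h\ge1$. By M\"obius inversion there is an integer vector
$(t_m)_{m\mid n}$ with $\sum_{m\mid g}t_m=-h\delta_{g,g_0}$ for all $g\mid n$. Its
entries sum to zero, so there are words $\eta,\eta'$ of equal length with
$\tau(\eta')-\tau(\eta)=(t_m)$. Append $(1,1)$ to $\eta$ and $(-1,-1)$ to $\eta'$.
This keeps the difference of the types and ensures $|\eta-\eta'|\ge2$. By
\eqref{type}, $|g\xi'|=|g\xi|+h\delta_{g,g_0}$ for $g\in D$. Thus
$\rho_{|g_0\xi|+h}=\rho_{|g_0\xi|}$ implies $\Pi_\xi=\Pi_{\xi'}$. For any
$z\in Z_*\setminus\{-1\}$ we conclude that
\[
 \PP\bigl(\rho_{|g_0\xi|+h}=\rho_{|g_0\xi|}\bigr)
 \le\varepsilon_d(z;\eta,\eta')+o(1)\to0 .
\]
By \eqref{shift} we may replace $|g_0\xi|$ by $J_{g_0}$, and this is \eqref{N}.
\end{proof}

\subsection{Walks with short steps}

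Recall that $\Lambda_n$ is the law of \eqref{pearson}.

\begin{Corollary}\label{coro:short}
Assume \eqref{A} and \eqref{N}, and suppose $|Y|/d\to0$ in probability. Then,
under $\bar P$, the law of $|x|/d$ converges to
$\gamma\delta_0+(1-\gamma)\Lambda_n$, where
\[
 \gamma=0\quad\text{for even }n,\qquad
 \gamma=\Bigl(\sum_{m\mid n}m\pi_m\Bigr)^{-1}
 =\lim_{d\to\infty}\frac1{\EE\ord Y}\quad\text{for odd }n .
\]
\end{Corollary}

\begin{proof}
Here $a=0$, so $Q=q$. If $z\ne-1$, then $1-q(0)$ has the law $\Lambda_n$. If
$z=-1$, then $q(0)=1$. For odd $n$, \eqref{star} gives
$1/c_*(-1)=\sum_mm\pi_m$.
\end{proof}

\begin{Remark}
The variable \eqref{pearson} equals
\[
 \frac4{n^2}\sum_{m<m'}\varphi(m)\varphi(m')\sin^2\frac{\Theta_m-\Theta_{m'}}2,
\]
where $m$ and $m'$ run over the divisors of $n$. For prime $n$ there is one term,
and $\Lambda_n$ is the arcsine law on $[0,4(n-1)/n^2]$. In general
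$\Lambda_n([0,s])$ is of exact order $s^{|D|/2}$ as $s\downarrow0$. So for
composite $n$, $\Lambda_n$ is not the arcsine law of any interval.
\end{Remark}

\begin{Example}[the simple quantum walk]
Let $w_i=\delta_{i,1}$. Then \eqref{N} holds by Proposition~\ref{prop:N}$(ii)$,
$\pi_1=0$, and $\pi_m=\varphi(m)/(n-1)$ for $m>1$. This gives the limit stated in
the introduction. For $n=2$ it is the arcsine law on $[0,1]$, as found in
\cite{IKM26}. For an odd prime, $\gamma=1/n$. For $n=3$, for instance, one third
of the mass is at $0$ and the rest follows the arcsine law on $[0,8/9]$. For
$n=4$ the limit is the law of
$1-|1+\ee^{\ii\Theta}+2\ee^{\ii\Theta'}|^2/16$, with independent uniform angles.
For $n=9$ the atom has mass $2/15$.
\end{Example}

\subsection{Walks with long steps}

Suppose that \eqref{A} holds and $|Y|\to\infty$ in probability. Then $\pi_n=1$,
so $Z_*=\{z:z^n=-1\}$, $c_*=1/n$ and $\lambda=1$. Hence $a$ has the law of
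$\alpha$, and $a$, $L$ and $\Theta$ are independent. The variable $W=1-q(0)$ has
the law $\Lambda_n$ for even $n$, and $n^{-1}\delta_0+(1-n^{-1})\Lambda_n$ for odd
$n$. For prime $n$, \eqref{Q} simplifies to
\begin{equation}\label{long}
 1-Q(0)=\begin{cases}
 W&\text{if }L=0,\\
 a+\bigl(1-\frac{na}{n-1}\bigr)W&\text{if }L\ne0 .
 \end{cases}
\end{equation}

\begin{Example}[the non-local quantum walk]
Let $n\ge3$ and $w_i=\delta_{i,k}$, where $k\to\infty$ and $k/d\to r\in[0,1]$. By
Proposition~\ref{prop:N}$(iii)$, Theorem~\ref{theo:limit} applies with $a=r$. The
case of a fixed $k\ge1$ is covered by Corollary~\ref{coro:short} for every
$n\ge2$.
\end{Example}

\begin{Example}[i.i.d.\ updates of the coordinates]
Let $w_i=\binom dir^i(1-r)^{d-i}$ with $r\in(0,1)\setminus\{1-1/n\}$. The
eigenvalues $\rho_j=\beta(r)^j$ are distinct, so Theorem~\ref{theo:limit} applies
with $a=r$. For $n=2$, \eqref{long} is the equal mixture of the laws of $W$ and
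$r+(1-2r)W$ obtained in \cite{IKM26}. One may also mix these weights over a fixed
law of $r$ on $(0,1-1/n)$. Then $\rho_j$ is strictly decreasing, and $a$ follows
the mixing law.
\end{Example}

\begin{Example}[the independent quantum walk]
Let $Y$ be uniform on $X$. Then $\rho_j=\delta_{j,0}$ and \eqref{N} fails, but
Proposition~\ref{prop:marg} still applies. With probability tending to one,
$\Pi_\xi=\Pi_{\xi'}=z^n+1$, so $\varepsilon_d\to1$ in all cases. By the
computation that proved \eqref{margQ}, the letter frequencies converge to
\eqref{Q} with $\Theta=0$ and $a=1-1/n$. This is the uniform distribution on the
subgroup generated by $L$. Hence the law of $|x|/d$ converges to
\[
 \sum_{m\mid n}\frac{\varphi(m)}n\,\delta_{1-1/m}.
\]
For prime $n$ this agrees with \cite{GM26}, and for $n=2$ with \cite{IKM26}.
\end{Example}

\begin{Remark}
Ide, Konno and Mano \cite{IKM26} show that the continuous-time quantum walk on
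the hypercube has the arcsine law on $[0,1]$ as its scaling limit whenever the
$\rho_j$ are distinct. They ask when the discrete-time walk has the same limit.
For distinct $\rho_j$ and under \eqref{A}, this happens if and only if
$\alpha\in\{0,1\}$ almost surely. Indeed, for $n=2$ the identity \eqref{long}
holds for any step lengths, with $W$ arcsine distributed and independent of
$(a,L)$. The limit has variance $\{1+\EE(1-2a)^2\}/16$, which equals the arcsine
variance $1/8$ only if $a\in\{0,1\}$ almost surely. In that case the limit is the
arcsine law, by the symmetry of $W$ about $1/2$. Since $\lambda>0$, the
conditions on $a$ and on $\alpha$ are equivalent.
\end{Remark}

\end{document}
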